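\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ent}{Ent}

\title[Piercing numbers with a forbidden homological minor]{Polynomial piercing bounds in spaces with a forbidden homological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

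\begin{abstract}
Goaoc, Holmsen and Pat\'akov\'a proved a $(p,q)$-theorem for families of subcomplexes of a complex that excludes a homological minor $K$. It applies when $q>\mu(K)$, the largest total dimension of two disjoint faces of $K$, and all intersections have reduced Betti numbers less than $b$ in dimensions below $\dim K$.

We strengthen this theorem in two ways. First, the piercing number is bounded by a polynomial in $p$ and $b$ whose degree depends only on $\mu(K)$. For $q\ge2\mu(K)$ the degree is $O(\mu(K))$, which is optimal up to a constant factor. Second, the theorem remains true if the Betti numbers of $s$-wise intersections are only assumed to be $o(s)$. Here $o(s)$ cannot be replaced by $O(s)$, even in the plane.

The proofs use no Ramsey theory. They combine linear algebra on randomly colored hypergraphs with an entropy argument for weak $\eps$-nets.
\end{abstract}

\maketitle

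\section{Introduction}

Helly's theorem has many descendants, and a recurring question about them is how much convexity they really need. The surveys~\cite{BK,PP} describe the topological conditions that are known to suffice.

\subsection{Problem statement}

A finite family $\FF$ of nonempty sets has the \emph{$(p,q)$-property} if any $p$ of its members include $q$ with a common point. Its \emph{piercing number} $\tau(\FF)$ is the least size of a set of points that meets every member. For convex sets in $\RR^d$ and $p\ge q>d$, Alon and Kleitman~\cite{AK} showed that the $(p,q)$-property bounds $\tau(\FF)$ by a polynomial in $p$. Goaoc, Holmsen and Pat\'akov\'a~\cite{GHP} obtained a $(p,q)$-theorem in which $\RR^d$ is replaced by a complex with a forbidden homological minor, and convexity by a bound $b$ on Betti numbers.

Their theorem raises two questions. The first concerns the size of the piercing set. The proof combines Ramsey-type arguments with~\cite{Pa,HL,AKMM}, and in the resulting bound even the exponent of $p$ is a rapidly growing function of $b$. The second concerns the hypothesis: may the Betti numbers grow with the number of sets being intersected? Following work of Bin~\cite{Bin}, Avvakumov, Bin and Goaoc~\cite{ABG} showed that some very slow growth can be allowed. We address both questions.

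\subsection{Our setting}

All complexes are finite, and chains and homology have coefficients in $\ZZ_2$. A \emph{point} of a simplicial complex $X$ is one of its vertices.

\subsubsection*{Homological minors}

A chain map $C_\bullet(K)\to C_\bullet(X)$ is \emph{nontrivial} if it sends each vertex to a sum of an odd number of vertices. Following Wagner~\cite{Wa}, we call $K$ a \emph{homological minor} of $X$, and write $K\prec_H X$, if some nontrivial chain map sends any two disjoint faces of $K$ to chains whose simplices share no vertex. If $X$ embeds in $\RR^d$ then $\partial\Delta_{d+1}\not\prec_H X$, and if $X$ embeds in the plane then $K_5\not\prec_H X$~\cite[Lemma~15 and Corollary~14]{GPPTW}.

Throughout, $K$ is a simplicial complex with $t$ vertices and dimension $k\ge1$, and
\[
\mu=\mu(K)=\max\{\dim\sigma+\dim\sigma' : \sigma,\sigma'\in K \text{ disjoint and nonempty}\}.
\]
We assume that $K$ is not a simplex, so that $k\le\mu$.\footnote{A simplex can be replaced by its disjoint union with a vertex, which loses only the value $q=k$. Some such restriction is needed: if $K$ is an edge and $q=1$, a family of isolated vertices has unbounded piercing number.}

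\subsubsection*{Covers}

A \emph{$K$-free cover} is a finite family $\FF$ of subcomplexes of a complex $X$ with $K\not\prec_H X$. Its \emph{homological shatter function} is
\[
\phi_\FF(s)=\max\Bigl\{\tilde\beta_j\Bigl(\bigcap\GG\Bigr) : \GG\subseteq\FF,\ 1\le|\GG|\le s,\ 0\le j<k\Bigr\}.
\]
The cover is \emph{$(K,b)$-free} if $\phi_\FF(s)<b$ for all $s$. The main theorem of~\cite{GHP} states that, for $p\ge q>\mu$, the $(p,q)$-property bounds the piercing number of a $(K,b)$-free cover in terms of $K$, $b$, $p$ and $q$.

\subsection{Main results}

For $q>\mu$ put
\[
\theta=\frac{q}{q-\mu},\qquad \gamma=\exp\bigl(c\ln^2(2\theta)\bigr).
\]
Here and below, $c$ is a sufficiently large absolute constant and $C$ is a sufficiently large constant depending only on $K$. Their values may differ between statements.

\begin{theorem}[Polynomial $(p,q)$-theorem]\label{t:poly}
Let $b\ge1$ and $p\ge q>\mu$. Every $(K,b)$-free cover $\FF$ with the $(p,q)$-property satisfies
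\[\tau(\FF)\le(Cbp)^{\gamma\mu}.\]
\end{theorem}

\begin{theorem}[$(p,q)$-theorem for growing Betti numbers]\label{t:growth}\hfill
\begin{enumerate}
\item[(i)] Let $\Psi(s)=o(s)$ and $p\ge q>\mu$. Every $K$-free cover $\FF$ with $\phi_\FF\le\Psi$ and the $(p,q)$-property has piercing number bounded in terms of $K$, $\Psi$, $p$ and $q$.
\item[(ii)] For all $p$ and $T$ there is a $K_5$-free cover $\FF$ in a planar graph such that $\phi_\FF(s)\le3(s-1)$, any $p$ members have a common point, and $\tau(\FF)>T$.
\end{enumerate}
\end{theorem}

\noindent
We add three comments.
\begin{itemize}
\item Since $\theta\le\mu+1$, the exponent in Theorem~\ref{t:poly} is always at most $\exp(O(\ln^2(2\mu)))$. For $q\ge2\mu$ it is $O(\mu)$. This order is optimal: Proposition~\ref{p:lower} gives covers with $b=1$ and $\tau\ge\frac14(p/4q)^{\lceil\mu/2\rceil}$.
\item A power of $b$ is needed as well. Take $b$ isolated vertices and all subsets that omit fewer than $b/p$ of them. Any $p$ of these sets intersect, and $\tau\ge b/p$.
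\item The closest earlier polynomial estimates are Pat\'ak's bounds on Radon numbers in graphs and surfaces~\cite{Patak}. Inserted into~\cite{HL,AKMM}, they still give an exponent of $p$ that depends on $b$.
\end{itemize}

Theorem~\ref{t:poly} rests on the next two results.

\begin{theorem}[Polynomial fractional Helly theorem]\label{t:fh}
Let $b\ge1$ and $q>\mu$, and let $\FF$ be a $K$-free cover with $\phi_\FF(s)<bs$ for all $s\ge1$. Let $S$ be a random member of $\FF$, with any distribution. If $q$ independent copies of $S$ have a common point with probability $\alpha$, then some point lies in $S$ with probability at least $\bigl(\alpha^{1/q}/(Cb)\bigr)^{\gamma}$.
\end{theorem}

\begin{theorem}[Weak $\eps$-nets]\label{t:net}
Let $\FF$ be a $(K,b)$-free cover in $X$, let $\nu$ be a probability measure on the points of $X$, and let $0<\eps\le1$. The members $S$ with $\nu(S)\ge\eps$ can be pierced by at most $(Cb/\eps)^{c\mu}$ points.
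\end{theorem}

\section{Proof outline}

We write $[n]=\{1,\dots,n\}$, and $R-r$ and $R+r$ for $R\setminus\{r\}$ and $R\cup\{r\}$. Theorem~\ref{t:poly} follows from Theorems~\ref{t:fh} and~\ref{t:net} by linear programming duality, as in~\cite{AK}. The work lies in the following steps.

\subsubsection*{A sparse colorful Helly theorem}
The weak colorful Helly theorem of~\cite{GHP} starts from a complete multipartite pattern of intersecting $m$-tuples and finds $2m-\mu$ intersecting sets. Extracting such a pattern from a family of density $\alpha$ raises $\alpha$ to a power that depends on $b$. In Section~\ref{s:sparse} we reach the same conclusion from \emph{any} hypergraph of intersecting $m$-tuples with sufficiently many more edges than smaller faces. The required ratio is linear in $b$. This is in the spirit of Mader's theorem that large average degree forces a clique minor~\cite{Ma}.

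\subsubsection*{Doubling}
In Section~\ref{s:fh} we apply this to random samples, with a deletion argument like the one behind the crossing lemma. This passes from $J$-wise intersections to roughly $2J$-wise ones. When $J$ is large we first group the sets into blocks. The losses then form a convergent series, and letting $J\to\infty$ gives Theorem~\ref{t:fh}.

\subsubsection*{Entropy}
The greedy construction of weak nets~\cite{ABFK,AKMM} repeatedly pierces many convex hulls of $L$-tuples of points, and its bound is exponential in $L$. Here $L$ must grow with $b$. In Section~\ref{s:net} we measure progress by an entropy that ranges over an interval of length only $L\ln2$.

\subsubsection*{Sublinear growth}
A failure of Helly's or Radon's property is witnessed by few sets. In Section~\ref{s:sub} we show that the number of witnesses is small enough for bounds linear in $b$ to give a contradiction when $\Psi(s)=o(s)$.

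\section{Homological minors from sparse intersection patterns}\label{s:sparse}

\subsection{A coloring lemma}

We identify an $m$-uniform hypergraph $\HH$ with its set of edges, and a \emph{chain} $w\in\ZZ_2^\HH$ with its support. The boundary of an edge is the sum of its $(m-1)$-subsets, and $w$ is a \emph{cycle} if $\partial w=0$. For $m=0$ every chain is a cycle. If $v$ lies in no edge of a chain $z$, then $v*z$ is obtained by adding $v$ to each edge of $z$.

\begin{lemma}\label{l:color}
Let $T>m\ge0$, let $\HH$ be an $m$-uniform hypergraph, and let $Z\subseteq\ZZ_2^\HH$ be a subspace consisting of cycles, with
\[(6T)^{2m^2}\codim Z<|\HH|.\]
Then one can color some of the vertices with colors from $[T]$, and choose a chain $w_R$ for each $m$-set $R\subseteq[T]$, so that:
\begin{enumerate}
\item[(a)] every vertex of every edge of $w_R$ has a color in $R$;
\item[(b)] an odd number of edges of $w_R$ use all the colors of $R$;
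\item[(c)] $\sum_{r\in R^+}w_{R^+-r}\in Z$ for every $(m+1)$-set $R^+\subseteq[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $\HH=\{\emptyset\}$ and $Z=\ZZ_2^\HH$, and we let $w_\emptyset$ be the only edge. Let $m\ge1$, let $\pi$ be the quotient map onto $\ZZ_2^\HH/Z$, and put $\rho=\codim Z$.

\subsubsection*{A random decomposition}
Place each vertex independently in a class $U$ with probability $1/2$, and in each of the classes $V_1,\dots,V_T$ with probability $1/(2T)$. For $r\in[T]$ and a set $x$ of at most $m$ vertices, let $A^r_x$ be the span of the vectors $\pi(e)$ over the edges $e\subseteq V_r\cup x$. Let $W^r_x$ be a complement, inside $A^r_x$, of the span of those $\pi(e)$ with $e\subseteq V_r\cup x$ and $x\not\subseteq e$. Each such edge lies in $V_r\cup y$ for some $y\subsetneq x$, so induction on $|x|$ gives
\begin{equation}\label{e:dec}
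A^r_x=\sum_{y\subseteq x}W^r_y .
\end{equation}

The spaces $W^r_x$ are small on average. To see this, choose at most $\rho$ edges inside $V_r$ whose images form a basis of $A^r_\emptyset$. If $x\subseteq V_r$, then $\dim W^r_x$ is at most the number of chosen edges that contain $x$. For any $x$, the number $\dim W^r_x$ depends only on $V_r\setminus x$, so it is independent of the event $x\subseteq V_r$. Hence
\begin{equation}\label{e:small}
\EE\sum_x\dim W^r_x=\EE\sum_{x\subseteq V_r}(2T)^{|x|}\dim W^r_x\le(1+2T)^m\rho .
\end{equation}

\subsubsection*{Passing to a link}
For each edge $e\subseteq U$ and each $r$, use~\eqref{e:dec} to write $\pi(e)=\sum_{x\subseteq e}\pi^r_x(e)$ with $\pi^r_x(e)\in W^r_x$. Put $\pi^r_x(e)=0$ for $x\not\subseteq e$, and extend linearly. For $v\in U$ define
\begin{align*}
\HH_v&=\{e-v : e\in\HH,\ v\in e\subseteq U\},\\
Z_v&=\{z\in\ZZ_2^{\HH_v} : \pi^r_x(v*z)=0\text{ for all }r\text{ and all }x\ni v\}.
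\end{align*}
We have $\EE\sum_{v\in U}|\HH_v|=m2^{-m}|\HH|$. By~\eqref{e:small},
\[\EE\sum_{v\in U}\codim Z_v\le mT(1+2T)^m\rho\le m2^{-m}(6T)^{m+1}\rho .\]
As $2(m-1)^2+m+1\le2m^2$, we can fix the classes and a vertex $v\in U$ with
\[(6T)^{2(m-1)^2}\codim Z_v<|\HH_v| .\]

Let $z\in Z_v$ and $r\in[T]$. The only nonzero terms $\pi^r_x(v*z)$ have $x$ inside an edge of $z$, and such a term lies in $A^r_x$. So there is a chain $w\in\ZZ_2^\HH$ such that
\begin{equation}\label{e:fill}
w+v*z\in Z,\quad\text{and every vertex of $w$ lies in $V_r$ or in an edge of $z$.}
\end{equation}
Since $Z$ consists of cycles, $\partial w=z+v*\partial z$. The vertex $v$ does not occur in $w$, so $\partial z=0$ and $\partial w=z$. In particular, $Z_v$ consists of cycles.

\subsubsection*{The induction step}
The induction hypothesis for $\HH_v$ and $Z_v$ gives a partial coloring of $U$ and chains $w'_{R'}$ for the $(m-1)$-sets $R'$. Give the vertices of $V_r$ color $r$. For an $m$-set $R$ let
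\[z_R=\sum_{r\in R}w'_{R-r}\in Z_v,\]
and obtain $w_R$ from $z_R$ by~\eqref{e:fill}, using any $r\in R$. Then (a) holds. Property (c) follows from~\eqref{e:fill} because $\sum_{r\in R^+}z_{R^+-r}=0$.

For (b), fix $r\in R$ and count modulo $2$ the $(m-1)$-sets with color set exactly $R-r$ in $\partial w_R=z_R$. An edge of $w_R$ contributes one such set if it uses all the colors of $R$, and zero or two otherwise. In $z_R$ these sets come only from $w'_{R-r}$, which has an odd number of them.
\end{proof}

\subsection{The sparse colorful Helly theorem}

A \emph{face} of $\HH$ is a nonempty subset of an edge. It is \emph{proper} if it is not an edge. Put $\Lambda_m=(6tm)^{2m^2}$.

\begin{proposition}\label{p:sparse}
Let $K\not\prec_H X$ and $m>\mu$. Let $\HH$ be an $m$-uniform hypergraph with $f$ proper faces, and assign a subcomplex $F_u$ of $X$ to each vertex $u$. Suppose that for every face $x$ the complex $F_x=\bigcap_{u\in x}F_u$ is nonempty and has $\dim H_j(F_x)\le b$ for $0\le j<k$. If $|\HH|>\Lambda_m bf$, then there are disjoint faces $x,y$ with
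\[|x|,|y|\ge m-k,\qquad |x|+|y|\ge2m-\mu,\qquad F_x\cap F_y\ne\emptyset .\]
\end{proposition}

\begin{proof}
As in~\cite{GHP}, we construct a chain map from $K$ to $X$ that factors through a grid.

\subsubsection*{Filling operators}
For each face $x$ of size $m-j$, with $0\le j\le k$, we define a linear map $\omega_x\colon\ZZ_2^\HH\to C_j(F_x)$. For an edge $e$, fix a point $o_e\in F_e$ and put $\omega_e(w)=w(e)\,o_e$. For $j\ge1$, fix a linear map $s_x\colon C_{j-1}(F_x)\to C_j(F_x)$ such that $\partial s_x$ is the identity on boundaries, and put
\[\omega_x=s_x\circ\sum_{x'}\omega_{x'},\]
where $x'$ runs over the faces obtained by adding one vertex to $x$. Note that $\omega_x(w)$ depends only on the edges of $w$ that contain $x$.

Let $Z$ be the space of chains $w$ such that
\begin{equation}\label{e:omega}
\partial\omega_x(w)=\sum_{x'}\omega_{x'}(w)\qquad\text{for all faces $x$ with } m-k\le|x|<m .
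\end{equation}
Impose these conditions in order of decreasing $|x|$. If they hold for all larger faces, the right side of~\eqref{e:omega} is a cycle. This is trivial for $j=1$, and for $j\ge2$ each term of its boundary occurs twice. The condition at $x$ then says that a class in $H_{j-1}(F_x)$ vanishes, which amounts to at most $b$ linear equations. Thus $\codim Z\le bf$. For $|x|=m-1$, condition~\eqref{e:omega} forces $x$ to lie in an even number of edges of $w$, so $Z$ consists of cycles. We apply Lemma~\ref{l:color} with the color set $[t]\times[m]$.

\subsubsection*{From the grid to $X$}
Let $G[t]$ be the path with vertices $1,\dots,t$, and let $G=G[t]^m$ be the product cubical complex. For a cell $\kappa$ of $G$, let $R(\kappa)$ be the set of colors $(i,s)$ such that the $s$th coordinate is constant on $\kappa$ and equal to $i$. Then $|R(\kappa)|=m-\dim\kappa$. A face of $\HH$ has \emph{type} $\kappa$ if its vertices carry the colors of $R(\kappa)$ bijectively. Put
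\[
w_\kappa=\sum_{a\text{ vertex of }\kappa}w_{R(a)},\qquad
g(\kappa)=\sum_{x\text{ of type }\kappa}\omega_x(w_\kappa)\quad\text{for }\dim\kappa\le k .
\]
By (b), $g$ sends each vertex to an odd $0$-chain. We check that $g$ is a chain map.

Let $1\le\dim\kappa\le k$, and let $\bar\kappa$ be an $m$-cell containing $\kappa$. The sets $R(a)$ for the vertices $a$ of $\bar\kappa$ are the facets of a cross-polytope. Their sum is a cycle in the simplex on the colors, hence a sum of boundaries of $(m+1)$-sets. So $w_{\bar\kappa}\in Z$ by (c). By (a), the chains $w_\kappa$ and $w_{\bar\kappa}$ agree on the edges that contain a face of type $\kappa$, and the same holds for the facets of $\kappa$. Therefore
\[\partial g(\kappa)=\sum_{x\text{ of type }\kappa}\ \sum_{x'}\omega_{x'}(w_{\bar\kappa}).\]
In a nonzero term, the colors of $x'$ lie in $R(a)$ for some vertex $a$ of $\kappa$. If $x'$ has a repeated color, it arises from exactly two faces $x$ and cancels. Otherwise its type is a facet of $\kappa$, and every face of such a type arises exactly once. Hence $\partial g(\kappa)=g(\partial\kappa)$.

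\subsubsection*{From $K$ to the grid}
This step is a version of the Picasso lemma of~\cite{GHP}. Identify the vertex set of $K$ with $[t]$. For $\sigma\in K$, let $A(\sigma)\subseteq C_\bullet(G[t])$ consist of the $0$-chains supported in $\sigma$ and the $1$-chains whose boundary is supported in $\sigma$. This chain complex has the homology of a point, and hence so does $A(\sigma)^{\otimes m}\subseteq C_\bullet(G)$. By the acyclic carrier theorem there is a nontrivial chain map $h\colon C_\bullet(K)\to C_\bullet(G)$ with $h(\sigma)\in A(\sigma)^{\otimes m}$. Every cell $\kappa$ of $h(\sigma)$ satisfies $R(\kappa)\subseteq\sigma\times[m]$.

Since $K\not\prec_H X$, there are disjoint faces $\sigma,\sigma'$ whose images under $g\circ h$ share a vertex. So there are cells $\kappa$ of $h(\sigma)$ and $\kappa'$ of $h(\sigma')$, and faces $x,y$ of these types, with $F_x\cap F_y\ne\emptyset$. The faces $x$ and $y$ have no color in common, so they are disjoint. Their sizes are $m-\dim\sigma$ and $m-\dim\sigma'$.
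\end{proof}

\section{The fractional Helly theorem}\label{s:fh}

Let $\FF$ and $S$ be as in Theorem~\ref{t:fh}, with $\alpha>0$. Let $\alpha_j$ be the probability that $j$ independent copies of $S$ have a common point, with $\alpha_0=1$. Let $\beta$ be the largest probability that a fixed point lies in $S$. Then
\begin{equation}\label{e:union}
\alpha_j\le|V(X)|\,\beta^j .
\end{equation}
So for $1\le z<1/\beta$ the sequence $\alpha_jz^j$ tends to zero. Let $J(z)$ be the largest index at which it attains its maximum.

\subsection{The doubling step}

\begin{lemma}\label{l:double}
Let $1\le z<1/\beta$ and $J=J(z)$. Let $\mu<m\le J$ and $\ell=\lceil J/m\rceil$, and suppose that $\Delta=J-\mu\ell$ is positive. Put
\[D=2^{m+1}\Lambda_m bJ,\qquad M=(2D)^{4m}z^{k\ell},\qquad z'=zM^{2/\Delta}.\]
If $z'<1/\beta$, then $J(z')>J+\Delta/2$.
\end{lemma}

\begin{proof}
Write $J=\ell_1+\dots+\ell_m$ with $1\le\ell_s\le\ell$, and put $\ell_I=\sum_{s\in I}\ell_s$ for $I\subseteq[m]$. Take disjoint sets $U_1,\dots,U_m$ of sizes $n_s=\lceil Dz^{\ell_s}\rceil\le2Dz^{\ell_s}$. For $u\in U_s$ let $F_u$ be the intersection of $\ell_s$ copies of $S$, all copies being independent. A \emph{transversal} is a nonempty set $x$ with at most one element in each $U_s$. It is \emph{live} if $F_x\ne\emptyset$.

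The expected number of live transversals of size $m$ is $N=\alpha_J\prod_sn_s\ge\alpha_Jz^J$. For $I\subsetneq[m]$, the maximality of $\alpha_Jz^J$ bounds the expected number of live transversals meeting exactly the $U_s$ with $s\in I$ by
\[\alpha_{\ell_I}\prod_{s\in I}n_s\le N\prod_{s\notin I}\frac{z^{\ell_s}}{n_s}\le\frac ND .\]
So the number $f$ of live transversals of size less than $m$ has $\EE f\le2^mN/D$.

A \emph{crossing} is a pair $(x,y)$ of disjoint transversals with $|x|\ge m-k$, $|x|+|y|\ge2m-\mu$ and $F_x\cap F_y\ne\emptyset$. Start with the live transversals of size $m$, and for each crossing $(x,y)$ delete those that contain $x$. Each crossing causes at most $(2Dz^\ell)^k$ deletions. No two faces of the remaining hypergraph $\HH$ form a crossing. Each $F_x$ is an intersection of at most $J$ members of $\FF$, so $\dim H_j(F_x)\le bJ$ for $j<k$. Proposition~\ref{p:sparse} now gives $|\HH|\le\Lambda_m bJf$. Taking expectations,
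\[N\le N/2+(2Dz^\ell)^k\,\EE[\text{number of crossings}].\]

There are at most $4^m$ choices for the index sets $I,I'$ met by $x$ and $y$. For each choice, the expected number of crossings is at most $(2D)^{2m}\alpha_{J'}z^{J'}$, where
\[J'=\ell_I+\ell_{I'}\ge2J-\mu\ell=J+\Delta .\]
Since $2\cdot4^m(2D)^{2m+k}\le(2D)^{4m}$, some $J'\ge J+\Delta$ satisfies $\alpha_Jz^J\le M\alpha_{J'}z^{J'}$. For every $j\le J'-\Delta/2$ we then have
\[\alpha_j(z')^j\le\alpha_Jz^J(z'/z)^{J'-\Delta/2}=\frac{\alpha_Jz^J}{M}(z'/z)^{J'}\le\alpha_{J'}(z')^{J'} .\]
Hence $J(z')>J'-\Delta/2\ge J+\Delta/2$.
\end{proof}

\subsection{Summing the losses}

\begin{proof}[Proof of Theorem~\ref{t:fh}]
Let $Cb\le z<1/\beta$, and suppose that $J=J(z)>\mu$. In Lemma~\ref{l:double} we have
\[\ln z'=\Bigl(1+\frac{2k\ell}{\Delta}\Bigr)\ln z+\frac{8m}{\Delta}\ln(2D).\]
We choose $m$ according to the size of $J$.

If $J\le4\mu$, take $m=J$. Then $\ell=1$, $\Delta=J-\mu$ and $2D\le Cb\le z$. So, provided $z'<1/\beta$,
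\begin{equation}\label{e:phase1}
\ln z'\le\Bigl(1+\frac{34\mu}{J-\mu}\Bigr)\ln z,\qquad J(z')-\mu>\tfrac32(J-\mu).
\end{equation}

If $J>4\mu$, put $\xi=(4\mu/J)^{1/5}$ and take $m=\lceil4\mu/\xi\rceil\le J$. Then $\mu\ell\le2\mu J/m\le\xi J/2$, so $\Delta\ge J/2$. It follows that $2k\ell/\Delta\le2\xi$ and $8m/\Delta\le32\xi^4$. Since $m\le8\mu/\xi$ and $J=4\mu\xi^{-5}$, we also have $\ln(2D)\le\xi^{-3}\ln(Cb)$ for a suitable $C=C(K)$. So, provided $z'<1/\beta$,
\begin{equation}\label{e:phase2}
\ln z'\le(1+34\xi)\ln z,\qquad J(z')>\tfrac54J .
\end{equation}

Start from $z_0=Cb\,\alpha^{-2/(q-\mu)}$, and put $z_{i+1}=z_i'$ for as long as $z_i<1/\beta$. For $j\le(q+\mu)/2$ we have $\alpha_jz_0^j\le z_0^{(q+\mu)/2}\le\alpha_qz_0^q$. Hence, if $z_0<1/\beta$,
\[J(z_0)-\mu>\frac{q-\mu}{2}>\frac{\mu}{2\theta}.\]
There are thus at most $1+\log_{3/2}(6\theta)$ steps of the kind~\eqref{e:phase1}, and each multiplies $\ln z$ by at most $1+68\theta$. In the later steps $\xi$ is less than $1$ and decreases geometrically, so the factors in~\eqref{e:phase2} have a product bounded by an absolute constant. Therefore every $z_i$ is at most $z_0^{\gamma_1}$, where $\gamma_1=\exp(O(\ln^2(2\theta)))$.

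Suppose that $\beta z_0^{\gamma_1}<1$. Then the process never stops, and $J_i=J(z_i)$ tends to infinity. But~\eqref{e:union} gives
\[1\le\alpha_{J_i}z_i^{J_i}\le|V(X)|\,(\beta z_0^{\gamma_1})^{J_i}\longrightarrow0,\]
a contradiction. Hence $\beta\ge z_0^{-\gamma_1}\ge\bigl(\alpha^{1/q}/(Cb)\bigr)^{2\theta\gamma_1}$.
\end{proof}

\section{Weak \texorpdfstring{$\eps$}{epsilon}-nets}\label{s:net}

For a set $P$ of points, let $\conv P$ be the intersection of all members of $\FF$ that contain $P$, or $X$ if there are none. Let $\FF$, $\nu$ and $\eps$ be as in Theorem~\ref{t:net}. The family $\FF^\cap$ of intersections of nonempty subfamilies of $\FF$ is again $(K,b)$-free.

Put $m=2\mu$. Theorem~\ref{t:fh} with $q=m$ gives $B=Cb$ and an absolute constant $\gamma_0$ with the following property.
\begin{quote}
$(\ast)$ If $m$ independent copies of a random member $Y$ of $\FF^\cap$ intersect with probability at least $\rho^m$, then some point lies in $Y$ with probability at least $(\rho/B)^{\gamma_0}$.
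\end{quote}
Define
\[
\beta_1=\Bigl(\frac{\eps}{4B}\Bigr)^{\gamma_0},\qquad
\beta_2=\Bigl(\frac{\eps\beta_1}{11B}\Bigr)^{\gamma_0},\qquad
n=\Bigl\lceil\frac m{\beta_1}\Bigr\rceil,\qquad L=n^{m-1}.
\]

\subsection{A selection lemma}

Fractional Helly theorems were used to produce Tverberg-type partitions in~\cite{AKMM,Pal}. We need a randomized statement of that kind.

\begin{lemma}\label{l:select}
Let $S$ be a random member of $\FF$ that always satisfies $\nu(S)\ge\eps$. Let $x_1,\dots,x_L$ be drawn from $\nu$, independently of each other and of $S$. Then some point lies in $Y=\conv(S\cap\{x_1,\dots,x_L\})$ with probability at least $\beta_2$.
\end{lemma}

\begin{proof}
Take copies $S_{s,i}$ of $S$ for $(s,i)\in[m]\times[n]$, and points $x_a$ drawn from $\nu$ for $a\in[n]^m$, all independent. Put
\[Y_{s,i}=\conv\bigl(S_{s,i}\cap\{x_a : a_s=i\}\bigr)\in\FF^\cap .\]
For each fixed $s$, the sets $Y_{s,1},\dots,Y_{s,n}$ are independent copies of $Y$.

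Call $a$ \emph{good} if $x_a\in S_{s,a_s}$ for all $s$. In that case the sets $Y_{s,a_s}$, $s\in[m]$, intersect. By Jensen's inequality, each $a$ is good with probability at least $\eps^m$. So with probability at least $\eps^m/2$, a fraction at least $\eps^m/2$ of all $a$ are good.

Consider such an outcome. If $m$ of the $mn$ sets $Y_{s,i}$ are picked uniformly and independently, they intersect with probability at least $(m!/m^m)\,\eps^m/2\ge(\eps/4)^m$. By $(\ast)$, some point lies in at least $\beta_1mn$ of the sets. It therefore lies in at least $\beta_1n\ge m$ sets with the same index $s$.

Let $\alpha$ be the probability that $m$ independent copies of $Y$ intersect. The union bound gives
\[\eps^m/2\le m\binom nm\alpha\le m\,(2e/\beta_1)^m\alpha .\]
So $\alpha\ge(\eps\beta_1/11)^m$, and a second application of $(\ast)$ finishes the proof.
\end{proof}

\subsection{The entropy argument}

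We use Csisz\'ar's Pythagorean inequality~\cite{Cs}, \cite[Theorem~11.6.1]{CT} in the following form. If $Q$ maximizes the entropy $\Ent$ over a closed convex set of distributions on a finite set, then every $Q'$ in that set satisfies
\begin{equation}\label{e:pyth}
\Ent(Q)-\Ent(Q')\ge D_{\mathrm{KL}}(Q'\,\|\,Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:net}]
For $S\in\FF$, let $P_S$ be the distribution of the pair $(\mathbf x,I)$, where $\mathbf x=(x_1,\dots,x_L)$ is drawn from $\nu^L$ and $I=\{l : x_l\in S\}$. For a nonempty subfamily $\GG$, let $\Phi(\GG)$ be the largest entropy of a mixture of the $P_S$ with $S\in\GG$. All these mixtures have the same marginal on $\mathbf x$, so
\[L\Ent(\nu)\le\Phi(\GG)\le L\Ent(\nu)+L\ln2 .\]

Let $\GG$ consist of the members of measure at least $\eps$ that are not yet pierced, and let $Q$ attain $\Phi(\GG)$. By Lemma~\ref{l:select} there is a point $y$ such that the event
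\[E=\bigl\{(\mathbf x,I) : y\in\conv\{x_l : l\in I\}\bigr\}\]
has $Q(E)\ge\beta_2$. Add $y$ to the net, and let $\GG'$ consist of the members of $\GG$ that miss $y$.

Suppose that $\GG'$ is nonempty, and let $Q'$ attain $\Phi(\GG')$. Under $P_S$ the hull in the definition of $E$ lies inside $S$, so $Q'(E)=0$. By~\eqref{e:pyth} and Jensen's inequality,
\[\Phi(\GG)-\Phi(\GG')\ge D_{\mathrm{KL}}(Q'\,\|\,Q)\ge-\ln(1-Q(E))\ge\beta_2 .\]
The process thus ends after at most $1+L\ln2/\beta_2\le(Cb/\eps)^{c\mu}$ steps.
\end{proof}

\section{Helly and Radon numbers under sublinear growth}\label{s:sub}

\subsection{The Helly number}

The next proof uses an exchange argument of the kind familiar from Clarkson's sampling lemma~\cite{Cl}.

\begin{lemma}\label{l:helly}
Let $S_1,\dots,S_s$ be an inclusion-minimal subfamily with empty intersection in a $K$-free cover $\FF$. Then $s\le C(\phi_\FF(s)+1)$.
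\end{lemma}

\begin{proof}
Put $b=\phi_\FF(s)+1$ and suppose that $s>Cb$. For $T\subsetneq[s]$ let $X_T=\bigcap_{i\notin T}S_i$. These complexes increase with $T$, have $\dim H_j(X_T)\le b$ for $j<k$, and are disjoint for disjoint index sets. Fix a point $o_u\in X_{\{u\}}$ for each $u\in[s]$.

We process the nonempty faces $\sigma$ of $K$ in order of dimension, maintaining a set $P\subseteq[s]$ that is initially $[s]$. The face $\sigma$ receives a set $R_\sigma$, which is removed from $P$. Put $T_\sigma=\bigcup_{\sigma'\subseteq\sigma}R_{\sigma'}$ and $j=\dim\sigma$. For every $u$ that remains in $P$ we construct a $j$-chain $a_\sigma(u)$ in $X_{T_\sigma}$ and, if $j<k$, a $(j+1)$-chain $h_\sigma(u)$ in $X_{T_\sigma+u}$. With the notation
\[h_\emptyset(u)=o_u,\qquad y_\sigma(u)=\sum_{i\in\sigma}h_{\sigma-i}(u),\]
we require that:
\begin{enumerate}
\item[(1)] $a_\sigma(u)$ is a linear combination of the chains $y_\sigma(u')$ with $u'\in R_\sigma$;
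\item[(2)] $\partial h_\sigma(u)=y_\sigma(u)+a_\sigma(u)$ if $j<k$, and $\partial a_\sigma(u)=\partial y_\sigma(u)$ if $j=k$.
\end{enumerate}

Suppose that $\sigma$ is next, and let $T=\bigcup_{\sigma'\subsetneq\sigma}R_{\sigma'}$. The chain $y_\sigma(u)$ lies in $X_{T+u}$. If $j\ge1$, then (2) for the facets of $\sigma$ gives
\begin{equation}\label{e:dy}
\partial y_\sigma(u)=\sum_{i\in\sigma}a_{\sigma-i}(u).
\end{equation}
By (1), these boundaries span a space of dimension at most $|T|$ as $u$ varies.

Put $r=2(|T|+b)$, and let $R\subseteq P$ have size $r+1$. Work modulo the boundaries of $X_{T\cup R}$ if $j<k$, and modulo its cycles if $j=k$. Then the chains $y_\sigma(u)$ with $u\in R$ span a space of dimension at most $|T|+b=r/2$. So at least half of them are combinations of the others. By averaging, there is a set $R_\sigma\subseteq P$ of size $r$ such that, for at least half of the $u\in P\setminus R_\sigma$, the chain $y_\sigma(u)$ is such a combination when $R=R_\sigma+u$. These $u$ form the new set $P$. We let $a_\sigma(u)$ be the combination and, for $j<k$, let $h_\sigma(u)$ be a chain with boundary $y_\sigma(u)+a_\sigma(u)$.

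Every $|R_\sigma|$ is at most $b$ times a constant depending on $K$. So if $C$ is large, $P$ never has fewer than two elements, and all the index sets above are proper subsets of $[s]$. Take $u$ in the final set $P$. By (2) and~\eqref{e:dy}, the map $\sigma\mapsto a_\sigma(u)$ is a chain map. It is nontrivial because the image of each vertex is homologous to $o_u$. Disjoint faces have disjoint sets $T_\sigma$, and so are mapped into disjoint complexes. Thus $K\prec_H X$, a contradiction.
\end{proof}

\subsection{The Radon number}

The \emph{Radon number} of $\FF$ is the least $r$ such that any $r$ points can be split into two parts whose hulls intersect.

\begin{lemma}\label{l:radon}
If $\Psi(s)=o(s)$, then the Radon number of a $K$-free cover $\FF$ with $\phi_\FF\le\Psi$ is bounded in terms of $K$ and $\Psi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:helly} there is $h=h(K,\Psi)$ such that every subfamily with empty intersection contains at most $h$ members with empty intersection. Put $m=\mu+1$ and choose $n\ge2$ with
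\[n>2^m\Lambda_m\bigl(\Psi(mnh)+1\bigr).\]
Take $n^m$ points $x_a$, indexed by $a\in[n]^m$, and consider the slices $P_{s,i}=\{x_a : a_s=i\}$. It suffices to show that $\conv P_{s,i}$ meets $\conv P_{s,i'}$ for some $s$ and some $i\ne i'$.

Suppose not. For each $s$ and each pair $i\ne i'$, choose at most $h$ members of $\FF$ with empty intersection, each containing $P_{s,i}$ or $P_{s,i'}$. Both slices must occur. Let $F_{s,i}$ be the intersection of the members that were chosen for a pair involving $P_{s,i}$ and that contain $P_{s,i}$. This is an intersection of at most $nh$ members. It contains $P_{s,i}$, and $F_{s,i}\cap F_{s,i'}=\emptyset$ for $i\ne i'$.

Let $\HH$ be the complete $m$-partite hypergraph with parts $\{s\}\times[n]$. It has $n^m$ edges and at most $2^mn^{m-1}$ proper faces. The intersection associated with the edge $a$ contains $x_a$. So Proposition~\ref{p:sparse} applies with $b=\Psi(mnh)+1$. It gives two disjoint faces, of total size at least $m+1$, whose sets have a common point. Some part meets both faces, so $F_{s,i}\cap F_{s,i'}\ne\emptyset$ for some $i\ne i'$, a contradiction.
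\end{proof}

\section{Wrapping up}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorems~\ref{t:poly} and~\ref{t:growth}(i)]
In both cases $\phi_\FF(s)<bs$ for all $s$, where in the second case $b$ depends only on $\Psi$. Take any distribution on $\FF$ and draw $pq$ members independently. Either some member is drawn $q$ times, or $p$ distinct members are drawn. In both cases some $q$ of the draws intersect. Hence $q$ independent members intersect with probability at least $\binom{pq}{q}^{-1}\ge(ep)^{-q}$.

By Theorem~\ref{t:fh}, some point lies in a random member with probability at least $\eps=(eCbp)^{-\gamma}$. As the distribution was arbitrary, the minimax theorem gives a probability measure $\nu$ on the points with $\nu(S)\ge\eps$ for all $S\in\FF$. Theorem~\ref{t:poly} now follows from Theorem~\ref{t:net}, after enlarging $c$ and $C$.

For Theorem~\ref{t:growth}(i) we use a result of Holmsen and Lee~\cite[Theorem~1.2]{HL}: a finite family of nonempty sets with Radon number at most $r$ satisfies $\tau\le c_1(r)\,(\tau^*)^{c_2(r)}$, where $\tau^*$ is the fractional piercing number. We have just shown that $\tau^*(\FF)\le1/\eps$, and Lemma~\ref{l:radon} bounds $r$.
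\end{proof}

\subsection{Linear growth}

\begin{proof}[Proof of Theorem~\ref{t:growth}(ii)]
A \emph{square of level $\ell$} is one of the $4^\ell$ cells of the regular subdivision of the unit square. Fix $\ell_0\ge1$ with $2\cdot4^{-\ell_0}\le1/p$. Build a rooted tree of height $T$ from the top down. Give each inner node a level $\ell\ge\ell_0$ that no other node has, and one child for each square of level $\ell$. The path to a leaf determines $T$ squares of distinct levels, which we call its \emph{holes}.

Let $X$ be the grid graph whose vertices are the squares of the finest level used, two being adjacent if they share a side. This graph is planar. For each leaf, let $\FF$ contain the subgraph induced on the vertices that lie in none of its holes.

The holes of a leaf have total area less than $1/p$, so any $p$ members intersect. Given any $T$ vertices, descend the tree, choosing at the $j$th step the square that contains the $j$th vertex. The resulting member misses all of them, so $\tau(\FF)>T$.

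Now fix $s$ leaves, and let $r_\ell$ be the number of distinct holes of level $\ell$ among them. Each level belongs to at most one node, so counting branchings in the subtree spanned by these leaves gives
\[\sum_\ell\max(r_\ell-1,0)=s-1 .\]
Let $X_\ell$ be the grid graph on the squares of level $\ell$ that lie in none of these holes of level at most $\ell$. Then $X_0$ is a single vertex, and the last $X_\ell$ is the intersection of the $s$ members.

To pass from $X_{\ell-1}$ to $X_\ell$, we replace each vertex by a $2\times2$ block and then delete at most $r_\ell$ vertices. The replacement preserves the number of components. The first deletion preserves it too, since each block is a $4$-cycle and adjacent blocks are joined by two disjoint edges. Each further deletion adds at most three components. So the intersection has at most $1+3(s-1)$ components.
\end{proof}

\subsection{The exponent}

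The following example is a finite-field version of a construction that Bhore, Browne and Zheng~\cite{BBZ} gave for convex sets. Recall that $\mu(\partial\Delta_{\mu+1})=\mu$.

\begin{proposition}\label{p:lower}
For $\mu\ge1$ and $p\ge4q$ there is a $(\partial\Delta_{\mu+1},1)$-free cover with the $(p,q)$-property and $\tau\ge\frac14(p/4q)^{\lceil\mu/2\rceil}$.
\end{proposition}

\begin{proof}
Let $d=\lceil\mu/2\rceil$, and choose a prime $r$ with $p/4q\le r\le p/2q$. Let $X$ be the order complex of the nonempty proper affine flats of $\mathbb F_r^d$. It has dimension $d-1$, so it embeds in $\RR^{2d-1}\subseteq\RR^\mu$, and $\partial\Delta_{\mu+1}\not\prec_H X$.

For each hyperplane $\Pi$ and each $A\subseteq\Pi$ with $|A|\ge|\Pi|/2$, take the subcomplex induced on the flats that lie in $\Pi$ and meet $A$. A nonempty intersection of such subcomplexes is a cone, whose apex is the intersection of the hyperplanes involved. So the cover is $(\partial\Delta_{\mu+1},1)$-free. Each member contains at least a fraction $1/(2r)\ge q/p$ of the $0$-dimensional flats, which gives the $(p,q)$-property.

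Let $Y$ be a piercing set of flats. For every hyperplane $\Pi$, the flats of $Y$ inside $\Pi$ must cover more than half of $\Pi$. There are at least $r^d$ hyperplanes. A $j$-dimensional flat has $r^j$ elements and lies in at most $2r^{d-1-j}$ hyperplanes. Hence $2r^{d-1}|Y|\ge r^d\cdot r^{d-1}/2$, that is, $|Y|\ge r^d/4$.
\end{proof}

\section{Discussion and outlook}

\subsubsection*{The exponent near the threshold}

For fixed $q\ge2\mu$, Theorem~\ref{t:poly} and Proposition~\ref{p:lower} determine the worst-case exponent of $p$, as a function of $\mu$, up to a constant factor. For $q=\mu+1$ they do not. Our exponent there is quasi-polynomial in $\mu$, while for convex sets in $\RR^d$ an exponent of order $d^2$ is known~\cite{AK}. The loss comes from the factor $z^{k\ell}$ in Lemma~\ref{l:double}, which is the price of deleting every edge through a crossing face. We could neither remove this factor nor show that it is needed. The issue is part of the question, raised in~\cite{GHP}, of the best upper bound theorem for $(K,b)$-free covers.

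\begin{question}
For $(K,b)$-free covers and $q=\mu+1$, can the probability in Theorem~\ref{t:fh} be taken to be $\alpha$ times a positive constant depending on $K$ and $b$?
\end{question}

\noindent
By Theorem~\ref{t:net}, a positive answer would give an exponent $O(\mu^2)$ for $p$ in the whole range.

\subsubsection*{Homological shatter functions}

The conjectures of Kalai and Meshulam, as extended in~\cite{GHP}, predict a fractional Helly theorem for $K$-free covers whose shatter function grows polynomially. Theorem~\ref{t:growth}(ii) shows that the corresponding $(p,q)$-theorem is false. The covers constructed there satisfy Theorem~\ref{t:fh}, and their fractional piercing number is arbitrarily close to $1$, so it is the weak $\eps$-net theorem that fails. Our example concerns $K=K_5$. It would be interesting to know for which other complexes $K$ linear growth is the exact threshold.

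\end{document}
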